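# Abelian subgroups of the compact classical groups: a short proof by characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jun Yu classified the closed abelian subgroups $F$ with $\dim C_G(F)=\dim F$ in the groups $G=\mathrm{PU}(n)$, $\mathrm{PU}(n)\rtimes\mathbb Z/2$, $\mathrm O(n)/\{\pm1\}$ and $\mathrm{Sp}(n)/\{\pm1\}$. He also determined the maximal ones and their Weyl groups. We give a short proof of all of this from textbook character theory. The orthogonal and symplectic cases follow from the unitary–antiunitary case by marking one involution. The proof also shows which invariants occur, and it gives the Weyl groups of the non-maximal subgroups.

## 1. Introduction

Call a closed abelian subgroup $F$ of a compact Lie group $G$ **admissible** if $\dim C_G(F)=\dim F$. This is Yu's condition $(*)$. Every maximal abelian subgroup is admissible. We regard the Weyl group $W(F)=N_G(F)/C_G(F)$ as a group of automorphisms of $F$. The four families in the abstract include the automorphism groups of all compact classical simple Lie algebras except $\mathfrak{so}(8)$.

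### Previous results

Maximal abelian subgroups correspond to fine gradings of the complexified Lie algebra [PZ]. For the classical algebras they were described by Havlíček, Patera and Pelantová [HPP] and classified by Elduque [E]; see also [BK], the monograph [EK2] and the survey [DE]. Elduque and Kochetov computed their Weyl groups [EK1]. A uniform treatment, which includes real forms, is in [EKR]. The proofs in [E, EK1, EK2, EKR] use graded Wedderburn theory, involutions of graded division algebras, and normal forms of graded sesquilinear forms. They also apply over other fields, which we do not consider.

Yu [Y2] treated the larger class of admissible subgroups. He handles the four families in turn. In the three harder ones, he determines the blocks of a subgroup using his classification of elementary abelian 2-subgroups [Y1], and then matches the blocks inductively. The related notion of an almost fine grading is studied in [EK3].

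### What is new

The classification is Yu's. The contribution here is the proof, which has three simplifications.

1. **Conjugacy is decided by a trace.** The preimage of $F$ is a group of real orthogonal operators whose character vanishes away from scalar multiples of its centre. Hence every abstract isomorphism that respects scalars and central weights is a conjugation (Lemma 3). This gives both the classification and the Weyl groups. It replaces the normal forms and the matching of blocks.
2. **The blocks come from multiplicity one** (Lemma 2). No earlier classification is needed.
3. **Types B, C and D are corollaries of type A.** Up to a factor $\mathbb Z/2$, their groups are centralizers of outer involutions in $\mathrm{PU}(n)\rtimes\mathbb Z/2$.

The complete proof occupies §§3–6. Section 7 recovers Yu's formulations. We also obtain three supplements to [Y2]: the exact range of the invariants, the Weyl group of every admissible subgroup, and the criterion for outer involutions asked for in [Y2, Remark 5.1].

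### Tools

Besides Schur's lemma and character orthogonality, we use two standard facts about a compact group $K$ [BtD, Chapter II].

**(F1)** Two real orthogonal representations of $K$ with the same character are orthogonally equivalent. (They are equivalent, and the orthogonal factor in the polar decomposition of an equivalence is again one.)

**(F2)** (Frobenius–Schur.) For an irreducible unitary representation, the indicator $\int_K\operatorname{tr}(g^2)\,dg$ lies in $\{0,\pm1\}$. It equals $\epsilon\in\{\pm1\}$ if and only if some antiunitary operator with square $\epsilon$ commutes with $K$.

The vanishing of traces used below is the usual Stone–von Neumann argument. The use of antiunitary operators to treat real and quaternionic structures together goes back to Wigner and Dyson [Dy].

## 2. The theorems

Let $\mathbb T$ be the group of unit scalars. From now on,
$$G=\{\text{unitary and antiunitary operators on }\mathbb C^n\}/\mathbb T=\mathrm{PU}(n)\rtimes\langle [c]\rangle,$$
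where $c$ is complex conjugation and $[g]$ is the class of $g$. A subgroup is **inner** if it lies in $\mathrm{PU}(n)$, and **outer** otherwise.

A **symplectic module** is a finite abelian group $V$ with a nondegenerate alternating bicharacter $\beta:V\times V\to\mathbb T$. Its automorphism group is $\mathrm{Sp}(V)$.

Such a module is an orthogonal sum of planes $(\mathbb Z/n_j)^2$, $1\le j\le k$, with $n_j\ge2$ and $n_{j+1}\mid n_j$. To see this, take $x$ of maximal order $n_1$, choose $y$ with $\beta(x,y)=\exp(2\pi\sqrt{-1}/n_1)$, split off $\langle x,y\rangle$, and repeat. So the sequence $(n_j)$ is a complete invariant. We call the resulting generators $e_1,\dots,e_{2k}$ a **standard basis**.

Put $d=n_1\cdots n_k$. The clock and shift matrices on the factors of $\mathbb C^d=\bigotimes_j\mathbb C^{n_j}$ give unitary matrices $P_1,\dots,P_{2k}$ with
$$[P_a,P_b]=\beta(e_a,e_b),\qquad \operatorname{ord}P_a=\operatorname{ord}e_a,\qquad \overline{P_a}=P_a^{\pm1}.$$
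They act irreducibly, and they are real if $2V=0$.

**Theorem A.** *The conjugacy classes of admissible subgroups $F\subset\mathrm{PU}(n)$ correspond bijectively to the sequences $(n_1,\dots,n_k)$ as above with $d\mid n$. Put $m=n/d$, and let $V$ be the corresponding symplectic module. Then $F\cong V\times\mathbb T^m/\mathbb T$ is maximal abelian in $\mathrm{PU}(n)$, and its Weyl group there is*
$$\operatorname{Hom}(V,\mathbb T^m/\mathbb T)\rtimes\bigl(S_m\times \mathrm{Sp}(V)\bigr).$$
*These classes remain distinct in $G$. The subgroup $F$ fails to be maximal abelian in $G$ exactly when $m\le2$ and $2V=0$. Otherwise its Weyl group in $G$ is a semidirect product of the group above with $\mathbb Z/2$.*

Now let $(V^+,\beta)$ be a symplectic module over $\mathbb F_2$. A **quadratic form** is a map $\mu:V^+\to\{\pm1\}$ with $\mu(x+y)=\mu(x)\mu(y)\beta(x,y)$.

Suppose $V^+$ is a hyperplane in an $\mathbb F_2$-space $V$, and put $V^-=V\setminus V^+$. A map $q:V^-\to\{\pm1\}$ is **quadratic** if $x\mapsto q(v)q(v+x)$ is a quadratic form for one, equivalently every, $v\in V^-$. Such a map is determined by its values at $v$ and at the points $v+e_a$.

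**Definition.** A **datum** $D$ consists of:

- integers $k,r,s\ge0$ with $n=2^k(r+2s)$;
- an $\mathbb F_2$-space $V$ of dimension $2k+1$ with a symplectic hyperplane $(V^+,\beta)$;
- a subgroup $B\subset\{\pm1\}^r$ that contains $(-1,\dots,-1)$ and on which the $r$ coordinate functions are distinct;
- a map $q=(q_1,\dots,q_r):V^-\to B$ such that each $q_i$ is quadratic and $\sum_v q_i(v)>0$.

An isomorphism of data is a linear isomorphism $V\to V'$ together with a permutation of the $r$ coordinates, carrying $V^+,\beta,B,q$ to their counterparts.

To a datum we attach the groups
$$Z=B\times\mathbb T^s,\qquad B_D=(B\times\{\pm1\}^s)/\{\pm1\},\qquad \mathcal A=\operatorname{Aut}(D)\times W_s .$$
Here $-1=(-1,\dots,-1)\in Z$, and $W_s=\{\pm1\}^s\rtimes S_s$ acts on $\mathbb T^s$ by inverting and permuting the factors. The group $\mathcal A$ acts faithfully on $V\times Z$. Let $\Psi\subset\mathcal A$ be the subgroup that acts trivially on both $V$ and $Z/\{\pm1\}$.

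**Theorem B.**

1. *The conjugacy classes of outer admissible subgroups $F\subset G$ correspond bijectively to the isomorphism classes of data.*
2. *There is an exact sequence* $1\to\operatorname{Hom}(V,B_D)\to W(F)\to\mathcal A/\Psi\to1$.
3. *$F$ is maximal abelian if and only if $B=\{\pm1\}^r$ and we are not in the case $(r,s)=(2,0)$, $q_1=q_2$. For maximal $F$ one has $\Psi=1$.*

Put $G_{1}=\mathrm O(n)/\{\pm1\}$ and, for even $n$, $G_{-1}=\mathrm{Sp}(n/2)/\{\pm1\}$. For $\epsilon=\pm1$, an **$\epsilon$-datum** consists of $k,r,s,(V^+,\beta),B$ as above and a map $\mu=(\mu_1,\dots,\mu_r):V^+\to B$ whose components are quadratic forms with $\epsilon\sum_x\mu_i(x)>0$. Isomorphisms and the attached groups are defined as before.

**Theorem C.** *The three statements of Theorem B hold for the admissible subgroups of $G_\epsilon$, with $\epsilon$-data in place of data, $V^+$ in place of $V$, and $\mu$ in place of $q$.*

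## 3. Three lemmas

Let $F\subset G$ be closed and abelian. Let $\Gamma$ be its preimage among the operators, and put $\Gamma^+=\Gamma\cap\mathrm U(n)$. Let $C$ be the centralizer of $\Gamma$ in $\mathrm U(n)$, so that $Z=\Gamma\cap C$ is the centre of $\Gamma$. Put
$$V=\Gamma/\mathbb TZ,\qquad V^+=\Gamma^+/\mathbb TZ,$$
written additively, and let $\dot g\in V$ be the image of $g\in\Gamma$. The **weights** are the characters $\chi$ of $Z$ that occur in $\mathbb C^n$. Their eigenspaces $E_\chi$ are stable under $\Gamma^+$.

We often use the following immediate consequence of antilinearity.

**Rescaling.** *If $g$ is unitary, $\sigma$ is antiunitary and $\sigma g\sigma^{-1}=\lambda^2g$, then the elements of $\mathbb Tg$ that commute with $\sigma$ are exactly $\pm\lambda g$.*

**Lemma 1.**

(a) *Let $\sigma\in\Gamma$ be antiunitary, with centralizer $H$ in $\Gamma^+$. Then $\Gamma^+=\mathbb TH$, $\mathbb T\cap H=\{\pm1\}$, the centre of $H$ is $Z$, and $H/Z=V^+$. Moreover $Z$ contains $\sigma^2$ and every $h^2$ with $h\in H$. In particular $2V=0$.*

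(b) *The commutator makes $V^+$ a symplectic module $(V^+,\beta)$.*

(c) *If $g\in \mathrm U(n)$ commutes with $Z$ and $[g]$ centralizes $F$, then $g\in\Gamma^+C$.*

*Proof.* (a) Rescaling gives the first two claims. Since $\mathbb T$, $H$ and $\sigma$ generate $\Gamma$, the centre of $H$ is $Z$. It contains $\sigma^2$, and $H/Z=V^+$. Commutators in $H$ lie in $\mathbb T\cap H=\{\pm1\}$, so squares in $H$ are central.

(b) Commutators in $\Gamma^+$ are scalars, so they define an alternating bicharacter. Its radical is the centre of $\Gamma^+$, which is $\mathbb TZ$ (by (a), if $F$ is outer). Its values have determinant $1$, so they are $n$-th roots of unity. The radical therefore contains the identity component and has finite index.

(c) The map $h\mapsto[g,h]$ is a character of $V^+$. By (b) it equals $[h_0,\cdot\,]$ for some $h_0\in\Gamma^+$. Then $h_0^{-1}g$ commutes with $\Gamma^+$, and after rescaling it commutes with all of $\Gamma$. ∎

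Put $d=|V^+|^{1/2}$. By (b), every $h\in\Gamma^+\setminus\mathbb TZ$ is conjugate in $\Gamma^+$ to $\lambda h$ for some scalar $\lambda\ne1$. Hence
$$\text{every } h\in\Gamma^+\setminus\mathbb TZ \text{ has trace } 0 \text{ on every } \Gamma^+\text{-stable subspace.}\tag{1}$$

**Lemma 2.** *$F$ is admissible if and only if $Z$ contains the identity component of $C$. In that case every $E_\chi$ is irreducible under $\Gamma^+$, of dimension $d$.*

*Proof.* Let $\delta=\dim(\mathbb T\cap Z)$. Taking $\Gamma$-fixed points in $\mathfrak u(n)=\mathfrak{su}(n)\oplus\operatorname{Lie}\mathbb T$ gives $\dim C=\dim C_G(F)+\delta$. Since $V$ is finite, $\dim Z=\dim F+\delta$. This proves the first claim.

By (1), the character of a $\Gamma^+$-stable subspace $E'\subset E_\chi$ is determined by $\dim E'$, and its norm is $\dim E'/d$. So $E_\chi$ is a sum of $m_\chi$ copies of a single irreducible representation of dimension $d$. The centralizer of $\Gamma^+$ in $\mathfrak u(n)$ is therefore $\mathfrak k=\bigoplus_\chi\mathfrak u(m_\chi)$.

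Let $F$ be admissible. Then $\operatorname{Lie}C=\operatorname{Lie}Z$ is central in $\mathfrak k$. If $F$ is inner, then $\mathfrak k=\operatorname{Lie}C$, so all $m_\chi=1$.

If $F$ is outer, an antiunitary $\sigma\in\Gamma$ acts on $\mathfrak k$ as an involutive automorphism with fixed algebra $\operatorname{Lie}C$. It fixes no nonzero element of $[\mathfrak k,\mathfrak k]=\bigoplus\mathfrak{su}(m_\chi)$, so it acts there as $-1$. But $-1$ is an automorphism only of abelian Lie algebras. Again all $m_\chi=1$. ∎

An antiunitary element of $\Gamma$ maps $E_\chi$ to $E_{\bar\chi}$. So whenever the weight spaces are irreducible, Schur's lemma gives
$$C=\mathbb T^m\quad(F\text{ inner}),\qquad\qquad C=\{\pm1\}^r\times\mathbb T^s\quad(F\text{ outer}).\tag{2}$$
Here $m$ counts the weights, $r$ the real weights, and $s$ the conjugate pairs of non-real weights. The coordinates are the scalars by which $C$ acts on the weight spaces, with one space chosen from each pair.

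**Lemma 3.** *Let $F$ and $F'$ be admissible. Let $\phi:\Gamma\to\Gamma'$ be a continuous isomorphism that fixes $\mathbb T$ pointwise and matches the weights of $Z$ with those of $Z'$. Then $\phi$ is conjugation by a unitary operator.*

*Proof.* View $\mathbb C^n$ as $\mathbb R^{2n}$. Antiunitary operators anticommute with $\sqrt{-1}$, so their real trace is $0$. By (1) and Lemma 2, the real character of $\Gamma$ vanishes outside $\mathbb TZ$, and its value at $\lambda z$ is $2d\operatorname{Re}\bigl(\lambda\sum_\chi\chi(z)\bigr)$.

So $\phi$ preserves real characters. By (F1) it is conjugation by some $g\in\mathrm O(2n)$. Since $\phi$ fixes $\sqrt{-1}$, the operator $g$ is complex linear, hence unitary. ∎

In particular, for admissible $F$,
$$\text{for every } f\in\operatorname{Hom}(V,Z),\text{ the automorphism } \gamma\mapsto f(\dot\gamma)\gamma \text{ of } \Gamma \text{ is a unitary conjugation.}\tag{3}$$

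## 4. Proof of Theorem A

**Existence.** On $\mathbb C^m\otimes\mathbb C^d$, let $\Gamma$ be generated by the diagonal torus $\mathbb T^m\otimes1$ and the operators $1\otimes P_a$. Then $C=Z=\mathbb T^m$. So $F$ is admissible, and it has the prescribed symplectic module.

**Uniqueness.** Let $F$ be inner and admissible. By Lemma 2 and (2), $Z=C=\mathbb T^m$ and $n=md$. Since $Z$ is divisible, a standard basis $(e_a)$ of $V$ lifts to elements $h_a\in\Gamma$ of the same orders. Every element of $\Gamma$ is uniquely of the form $z\prod_a h_a^{x_a}$ with $z\in Z$ and $0\le x_a<\operatorname{ord}e_a$. The multiplication is determined by $[h_a,h_b]=\beta(e_a,e_b)$. In particular $F\cong V\times\mathbb T^m/\mathbb T$.

Given a second such group, any symplectic isomorphism $V\to V'$ and any bijection of the weights therefore come from an isomorphism $\Gamma\to\Gamma'$ fixing $\mathbb T$. By Lemma 3 they come from a unitary conjugation.

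**Weyl group.** Consider the automorphisms of $F$ that act on $\mathbb T^m/\mathbb T$ by a coordinate permutation and on the quotient $V$ by a symplectic map. They form the stated semidirect product, which contains $W(F)$. We have just shown that $W(F)$ maps onto $S_m\times\mathrm{Sp}(V)$. It contains $\operatorname{Hom}(V,\mathbb T^m/\mathbb T)$ by (3), because $\mathbb T$ is a direct factor of $\mathbb T^m$.

**Maximality.** Suppose $[g]\in\mathrm{PU}(n)$ centralizes $F$. Then $z\mapsto[g,z]$ maps the connected group $Z$ to the $n$-th roots of unity, so it is trivial. Lemma 1(c) gives $g\in\Gamma C=\Gamma$.

**Passing to $G$.** Complex conjugation normalizes the model above. This gives the claims about conjugacy and the Weyl group in $G$.

If an outer element centralizes $F$, then together with $F$ it generates an outer admissible group with the same $\Gamma^+$. Lemma 1(a) gives $2V=0$. By (2), $m=r+2s$ and $m-1=\dim F=s$, so $m\le2$.

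Conversely, let $2V=0$ and $m\le2$. If $m=2$, replace $\mathbb T^2$ in the model by its conjugate $\mathbb T\cdot\mathrm{SO}(2)$. Then $\Gamma$ is generated by scalars and real matrices, so $[c]$ centralizes $F$. ∎

## 5. Proof of Theorem B

An outer subgroup meets both components of $G$. So its conjugates and its Weyl group can be computed with unitary operators alone.

### Step 1. The datum of $F$

Let $F$ be outer and admissible, with real weights $\chi_1,\dots,\chi_r$. By Lemmas 1 and 2 and formula (2),
$$d=2^k,\qquad n=2^k(r+2s),\qquad Z=B\times\mathbb T^s\ \text{ with }B\subset\{\pm1\}^r.$$
The group $B$ contains $-1$, and its coordinates $\chi_i$ are distinct.

For antiunitary $\sigma\in\Gamma$, define
$$q_i(\dot\sigma)=\chi_i(\sigma^2).$$
Since $(\lambda z\sigma)^2=z^2\sigma^2$ and $\chi_i(z^2)=1$, this gives a well-defined map $q:V^-\to B$.

Let $v=\dot\sigma$, and let $H$ be the centralizer of $\sigma$ in $\Gamma^+$. For $h\in H$ we have $(h\sigma)^2=h^2\sigma^2$, so
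$$\chi_i(h^2)=q_i(v)\,q_i(v+\dot h).\tag{4}$$
As $(hh')^2=\beta(\dot h,\dot h')h^2h'^2$ in $H$, each $q_i$ is quadratic.

The space $E_{\chi_i}$ is irreducible under $H$. On it, $\sigma$ commutes with $H$ and has square $q_i(v)$. By (F2),
$$q_i(v)=2^{-k}\sum_{h\in H/Z}\chi_i(h^2).\tag{5}$$
Substituting (4) gives $\sum_{V^-}q_i=2^k>0$. So we have a datum $D$.

A unitary conjugation $\Gamma\to\Gamma'$ preserves squares, commutators, real weights and conjugate pairs of weights. It therefore induces an isomorphism $D\to D'$ and an element of $W_s$.

### Step 2. Every isomorphism of data comes from a conjugation

Choose $v\in V^-$ and a standard basis $(e_a)$ of $V^+$. Lift $v$ to $\sigma$, and lift each $e_a$ to an element $h_a$ that commutes with $\sigma$. Multiplying these lifts by suitable elements of the central torus $\mathbb T^s$, we make the $\mathbb T^s$-components of their squares trivial. Then
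$$\begin{gathered}[h_a,h_b]=\beta(e_a,e_b),\qquad [h_a,\sigma]=1,\\ h_a^2=\bigl(q(v)q(v+e_a),\,1\bigr),\qquad \sigma^2=\bigl(q(v),\,1\bigr).\end{gathered}\tag{6}$$

Every element of $\Gamma$ is uniquely of the form
$$u\prod_a h_a^{x_a}\,\sigma^y,\qquad u\in\mathbb TZ=(\mathbb T\times Z)/\langle(-1,-1)\rangle,\quad x_a,y\in\{0,1\}.\tag{7}$$
The $h_a$ centralize $\mathbb TZ$, and $\sigma$ acts on it by $\lambda z\mapsto\bar\lambda z$. Together with (6), this determines the multiplication.

Now take an isomorphism $D\to D'$ and any element of $W_s$. They define an isomorphism $Z\to Z'$ that fixes $-1$ and matches the weights. Choose lifts $\sigma',h_a'$ as above over the images of $v,e_a$. By (6) and (7), the map $Z\to Z'$ extends to an isomorphism $\Gamma\to\Gamma'$ that fixes $\mathbb T$ and sends $\sigma\mapsto\sigma'$, $h_a\mapsto h'_a$. By Lemma 3 it is a unitary conjugation.

### Step 3. Every datum occurs

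Given $D$, choose $v$ and $(e_a)$ as before. We define operators $h_a,\sigma$ and an action of $Z=B\times\mathbb T^s$ on
$$\mathbb C^n=(\mathbb C^d)^{\oplus r}\oplus(\mathbb C^d\otimes\mathbb C^2)^{\oplus s},\qquad d=2^k.$$

On the $i$-th summand $\mathbb C^d$, let $Z$ act by the $i$-th coordinate of $B$. Put $\mu_i(x)=q_i(v)q_i(v+x)$. Let $h_a$ act as $P_a$ or $\sqrt{-1}P_a$, whichever has square $\mu_i(e_a)$.

The operators $\pm\prod h_a^{x_a}$ form an irreducible finite group on this summand. Their squares are $\mu_i(\sum x_ae_a)$, because two quadratic forms that agree on a basis are equal. The indicator is thus $2^{-k}\sum\mu_i$, which has the sign of $q_i(v)$ because $\sum q_i>0$. By (F2), we can let $\sigma$ act as an antiunitary operator that commutes with the $h_a$ and has square $q_i(v)$.

On the $j$-th summand $\mathbb C^d\otimes\mathbb C^2$, let $Z$ act through its $j$-th circle factor as $1\otimes\mathrm{SO}(2)$. Let $h_a$ act as $P_a\otimes1$, and let $\sigma$ act as complex conjugation.

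These operators commute with $Z$ and satisfy (6). So the products (7) form a compact group $\Gamma$ that is abelian modulo $\mathbb T$. Such a product commutes with $\mathbb T$ and all the $h_a$ only if $y=0$ and $x=0$. It then commutes with $\sigma$ only if $u\in Z$. Hence the centre of $\Gamma$ is $Z$, and $\Gamma/\mathbb TZ=V$.

The $r+2s$ weights are distinct, and their weight spaces are irreducible. By (2) and Lemma 2, $\Gamma/\mathbb T$ is admissible. By (6), its map $q$ agrees with the given one at $v$ and at each $v+e_a$, hence everywhere. This proves statement 1.

### Step 4. The Weyl group

Let $N$ be the normalizer of $\Gamma$ in $\mathrm U(n)$. It maps onto $W(F)$, with kernel $M$, say. By Step 2 it also maps onto $\mathcal A$, with kernel $K$, say. We show that $K$ has image $\operatorname{Hom}(V,B_D)$ in $W(F)$, and that $M$ has image $\Psi$ in $\mathcal A$. Statement 2 follows, since both quotients are $N/MK$.

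The group $F$ is an extension of $V$ by $Z/\{\pm1\}$. An element $g\in N$ that acts trivially on both of these acts on $F$ by $[\gamma]\mapsto f(\dot\gamma)[\gamma]$, for some $f\in\operatorname{Hom}(V,Z/\{\pm1\})$.

*The image of $K$.* Let $g\in K$, and write $g\sigma g^{-1}=\lambda z\sigma$ for an antiunitary $\sigma\in\Gamma$. Since $g$ fixes $\sigma^2\in Z$, we get $z^2=1$. As $V^-$ spans $V$, the map $f$ takes values in $B_D$. Conversely, every $f\in\operatorname{Hom}(V,B_D)$ lifts to a linear map $V\to B\times\{\pm1\}^s$. By (3), it is realized by an element of $K$.

*The image of $M$.* It is clearly contained in $\Psi$. If $s=0$, then $Z/\{\pm1\}=B_D$. So any $g\in N$ lying over $\Psi$ acts on $F$ like an element of $K$. Thus $g\in MK$, as required.

If $s>0$, we claim that $\Psi=1$. An element of $\Psi$ sends each $z\in Z$ to $\pm z$. The sign is $+$ on $\mathbb T^s$ by connectedness. It is $+$ on $B\times1$, because $\mathcal A$ preserves this subgroup and it does not contain $-1$. This proves the claim.

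### Step 5. Maximality

The group $F$ is maximal abelian if and only if $M=\Gamma^+$. By Lemma 1(c), $M\cap K=\Gamma^+C$. By Step 4, $M/(M\cap K)\cong\Psi$. So $F$ is maximal exactly when $C=Z$ and $\Psi=1$.

The first condition says that $B=\{\pm1\}^r$; assume it. A nontrivial element of $\Psi$ requires $s=0$. It is then a nontrivial permutation of the coordinates that preserves $q$ and acts trivially on $\{\pm1\}^r/\{\pm1\}$. Applying it to the vectors with exactly one entry $-1$ forces $r=2$, and then $q_1=q_2$. Conversely, in that case the transposition lies in $\Psi$. ∎

## 6. Proof of Theorem C

Fix an antiunitary operator $J$ with $J^2=\epsilon$. It is a real or quaternionic structure on $\mathbb C^n$. Choosing an orthonormal basis over $\mathbb R$ or $\mathbb H$ shows that all such $J$ are unitarily conjugate, with centralizer $\mathrm O(n)$ or $\mathrm{Sp}(n/2)$ in $\mathrm U(n)$. By rescaling,
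$$C_G([J])=G_\epsilon\times\langle[J]\rangle.$$

Thus $F_1\mapsto F=F_1\times\langle[J]\rangle$ is a bijection from the closed abelian subgroups of $G_\epsilon$ to those of $G$ that contain $[J]$. Since $C_G(F)=C_{G_\epsilon}(F_1)\times\langle[J]\rangle$, the group $F_1$ is admissible, or maximal abelian, exactly when $F$ is.

Call $j\in F$ a **marking** if it is the class of an antiunitary operator with square $\epsilon$. Then conjugacy classes of subgroups $F_1$ correspond to conjugacy classes of marked groups $(F,j)$. Moreover $W(F_1)$ is the stabilizer of $j$ in $W(F)$.

Let $F$ be outer and admissible, let $v\in V^-$, and choose $\sigma$ as in (6). The elements of $F$ over $v$ are the classes $[z\sigma]$ with $z\in Z$, and $(z\sigma)^2=z^2\cdot(q(v),1)$. So markings over $v$ exist exactly when
$$q(v)=(\epsilon,\dots,\epsilon),\tag{8}$$
and they then form one coset of $B_D$. The subgroup $\operatorname{Hom}(V,B_D)$ of $W(F)$ acts transitively on this coset, with stabilizer
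$$\operatorname{Hom}(V/\langle v\rangle,B_D)=\operatorname{Hom}(V^+,B_D).$$

By Theorem B, marked groups are therefore classified by the pairs $(D,v)$ satisfying (8), and there is an exact sequence
$$1\to\operatorname{Hom}(V^+,B_D)\to W(F_1)\to\bigl(\operatorname{Aut}(D,v)\times W_s\bigr)/\Psi\to1 .$$
Finally, the formula $q(v+x)=\epsilon\mu(x)$ identifies these pairs with the $\epsilon$-data. It also shows that $q_1=q_2$ if and only if $\mu_1=\mu_2$. ∎

## 7. Recovering Yu's statements

Theorem A contains Propositions 2.1 and 2.2 of [Y2]. For the other three families, the dictionary is:

| In [Y2] | Here |
|---|---|
| $k,\ s_0,\ s_1$ | $k,\ r,\ s$ |
| $m,\ \ker m,\ B_F$ (or $B_{F'}$) | $\beta,\ Z/\{\pm1\},\ B_D$ |
| $(F/\ker m,\mu_i)$, orthogonal and symplectic cases | $(V^+,\mu_i)$, by (4) |
| $F'/\ker m'$, twisted case | $V$ |
| $H_{F'}/\ker\nu'$, twisted case | the dual space $V^*$ |

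**The twisted invariants.** Yu's space in the last row is $Y=\langle\sqrt{-1}\rangle H/Z$, with the forms $\mu_i(h)=\chi_i(h^2)$. The commutator pairs $Y$ perfectly with $V$. The annihilator of $V^+$ is generated by $\sqrt{-1}$. The annihilator of $\dot\sigma\in V^-$ is the image of the centralizer of $\sigma$ in $\Gamma^+$.

Formula (5) expresses $q_i$ through $\mu_i$. Formula (4), together with $\mu_i(\sqrt{-1}h)=-\mu_i(h)$, expresses $\mu_i$ through $q_i$. So the two structures determine each other, and their isomorphisms correspond by duality.

**Numerical invariants (Propositions 3.1, 4.1, 5.2).** We have $n=2^k(r+2s)$ and $\dim F=s$. The component group of $\ker m$ is $B/\langle-1\rangle$. Its rank is at most $\max(r-1,0)$, with equality exactly when $B=\{\pm1\}^r$. In the symplectic case our $n$ is twice Yu's.

**Conjugacy (Propositions 3.2, 4.2, 5.1).** These are the injectivity in statement 1. As in Yu's proof, $B$ and the $\mu_i$ must be indexed by the same numbering of the blocks.

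This proviso is necessary. Take $k=1$, $r=6$, $s=0$, $B=\{b:b_1b_2b_3b_4=1\}$, and two forms $\mu\neq\nu$ with positive sum. The tuples $(\nu,\nu,\mu,\mu,\mu,\mu)$ and $(\mu,\mu,\mu,\mu,\nu,\nu)$ agree up to order. Yet they give non-conjugate subgroups of $\mathrm O(12)/\{\pm1\}$, because a permutation that preserves $B$ preserves $\{1,2,3,4\}$.

**Maximal and elementary subgroups (Propositions 3.3, 4.3, 5.3).** The claims about maximality follow from statement 3. An outer $F$ is generated by its outer elements. So it is an elementary abelian 2-group exactly when $s=0$ and $q_1=\dots=q_r$. This criterion passes to $F_1$, since $F=F_1\times\mathbb Z/2$.

**Weyl groups (Propositions 3.4, 4.4, 5.4).** Let $F$ be maximal. Then $\operatorname{Aut}(D)$ maps onto the group $\operatorname{Aut}(V,V^+,\beta,\{q_i\})$ of automorphisms preserving the multiset $\{q_i\}$. The kernel is the group $S_q$ of permutations of the indices that preserve $i\mapsto q_i$.

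In Step 3, use identical operators on summands with equal $q_i$. Permuting these summands lifts $S_q$ to a subgroup of $N$. Statement 2 then takes Yu's form:
$$1\to\operatorname{Hom}(V,B_D)\rtimes S_q\to W(F)\to\operatorname{Aut}(V,V^+,\beta,\{q_i\})\times W_s\to1 .$$
The lifted permutations commute with $\sigma$ and with $\mathbb T^s$. So they fix a marking over $v$ when (8) holds, and the same argument applies to $G_\epsilon$.

**Yu's example (Proposition 3.5).** Quadratic forms with positive sum have Arf invariant $0$ and are all isometric. If $\mu$ is one of them, the others are $\mu\cdot\beta(t,\cdot)$ with $\mu(t)=1$. By Witt's extension theorem, there is one class of pairs of distinct forms for $k\ge1$. For $k\ge2$ there are two classes of triples of distinct forms, distinguished by $\beta(t,t')$. Allowing repetitions gives Yu's counts of two and four.

**Outer involutions (Remark 5.1).** An antiunitary operator with scalar square has square $\pm1$. So by (8), an outer admissible $F$ contains an outer involution if and only if $q_1(v)=\dots=q_r(v)$ for some $v\in V^-$.
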